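\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Scal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\hes}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\dd}{\,d}

\begin{document}
\title[Gromov's volume conjecture]{Distance functions and Gromov's volume growth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov's 1986 conjecture that $\Ric\ge0$ and $\Sc\ge1$ force
\[
\Vol B(p,R)\le C_nR^{n-2}
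\]
on a complete $n$-manifold was recently proved, both by heat-kernel methods and by Cheeger--Colding theory. We give a short proof that needs neither. It works at the single scale $R$ and uses Bishop's inequality, the Bochner formula, and one convex minimization.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete Riemannian manifold with $\Ric\ge0$. Bishop's inequality bounds the volume of a ball of radius $R$ by a multiple of $R^n$. Gromov \cite[\S2.A(b)]{Gro86} asked whether the further assumption $\Sc\ge1$ lowers the exponent to $n-2$. For nonnegative sectional curvature this follows from Petrunin's bound on the curvature integral \cite{Pet09}. Munteanu and Wang \cite{MW26} settled dimension three, and Wang--Xie--Zhu--Zhu \cite{WXZZ24} obtained the bound in every dimension for the infimum over all centers.

The full conjecture was proved in August 2026, independently by Ge \cite{Ge26}, Antonelli \cite{Ant26}, and Kong--Zhu \cite{KZ26}. Ge integrates an estimate for the Fisher metric of the heat kernel over all scales by means of the Nash entropy. Koirala \cite{Koi26} extends this method to intermediate curvatures, using exterior powers of the Fisher metric. Antonelli argues by induction on the number of almost splitting directions, using Cheeger--Colding theory and the rescaling technique of Kapovitch--Wilking. Kong and Zhu combine an almost rigidity theorem for the Wasserstein pullback metric of the heat kernel with an average over the geodesic flow.

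The purpose of this note is to give an elementary proof.

\begin{theorem}\label{thm:Main}
For each $n\ge2$ there is a constant $C_n$ such that every complete connected Riemannian $n$-manifold with $\Ric\ge0$ and $\Sc\ge1$ satisfies
\[
\Vol B(p,R)\le C_nR^{n-2}\qquad\text{for all }p\in M\text{ and }R>0.
\]
\end{theorem}

The product $S^2\times\mathbb R^{n-2}$ shows that the exponent cannot be lowered. We deduce Theorem~\ref{thm:Main} from the following scale-invariant estimate.

\begin{theorem}\label{thm:Integral}
Let $(M^n,g)$, $n\ge2$, be complete and connected with $\Ric\ge0$. For all $p\in M$, $R>0$ and $0<\varepsilon<1$ there is a measurable set $E\subset B(p,R)$ with
\[
\Vol E\ge(1-\varepsilon)\Vol B(p,R),\qquad
\int_E\Sc\dd\Vol\le C_n\varepsilon^{-3}R^{n-2}.
\]
\end{theorem}

In general one cannot take $E=B(p,R)$, as the recent counterexamples to Yau's question on the scalar curvature integral show \cite{Che26,Xu26}.

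Here is the idea. Rescale so that $R=1$, and let $V=\Vol B(p,1)$. We compare two estimates for the determinant
\[
D=|\nabla f_1\wedge\dots\wedge\nabla f_n|,
\]
where the $f_i$ are, up to normalization, squared distances from points of the ball. First, exponential maps do not increase volume, so $D$ is typically at least of order $V$ when the points are chosen at random. Second, each $\Delta f_i$ is a measure of mass at most $C_nV$. Changing $f_i$ on a small fraction of the volume makes its Laplacian bounded, and the Bochner formula then gives $\int\Sc\cdot D\le CV$ away from a small set. Together these give $V\int_E\Sc\le CV$, and $V$ cancels. Since $D$ is allowed to be as small as $V$, there is no need to look for a scale at which the gradients are almost orthonormal.

The tools have the following sources. Applying the Weitzenb\"ock formula both to one-forms and to their wedge product is the obstruction used in \cite[Proposition~3.1]{Ant26}, \cite[Lemma~4.2]{KZ26} and \cite[\S3]{Koi26}. Ge \cite[\S3]{Ge26} uses an eigenline in place of the wedge product, and related Bochner arguments appear earlier in \cite{WXZZ24,CM25}. Lemma~\ref{lem:Weitzenbock} is a form of this obstruction with the determinant as a weight. Lemma~\ref{lem:Replacement} is a version of partial balayage. Its use as a Calder\'on--Zygmund decomposition follows Ouyang--Spector--Stockdale \cite{OSS26} (see \cite{CJLL26} for manifolds), and the $L^1$ penalty is a known way to pose obstacle problems \cite{TSFO15}. Gigli and Mosconi \cite{GM14} already combined obstacle problems with Laplacian comparison to produce functions with bounded Laplacian. Proposition~\ref{prop:Determinant} is a crude relative of Busemann's random simplex inequality, proved by Auerbach's device of choosing a basis of maximal volume. It plays the role of the geodesic averaging in \cite{KZ26}. Our contribution is to apply the obstruction directly to modified distance functions and to read off the volume from their determinant. All of these statements are proved below.

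Section~\ref{sec:Distance} contains the two consequences of Bishop's inequality that we need. Section~\ref{sec:Curvature} bounds the integral of $\Sc\cdot D$, and Section~\ref{sec:Volume} combines the estimates.

\section{The distance functions}\label{sec:Distance}

\subsection{Notation and standard facts}
Throughout, $(M^n,g)$ is smooth, complete, connected and without boundary, with $n\ge2$ and $\Ric\ge0$. Integrals over subsets of $M$ are taken with respect to $\Vol$, tensor norms are Hilbert--Schmidt norms, and $\Delta=\diver\nabla$. The constant $C_n$ depends only on $n$ and may change from line to line. Besides the Bochner formula, we use the following facts.

\smallskip
\noindent\emph{Bishop's inequality} \cite[Chapter~III]{Cha06}. The cut locus $\Cut(y)$ of a point $y$ is a null set. In polar coordinates on its complement,
\begin{equation}\label{eq:Bishop}
d\Vol=J(r,\theta)\,r^{n-1}\dd r\dd\theta,\qquad J(0,\theta)=1,\qquad\partial_rJ\le0,
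\end{equation}
for $0<r<c(\theta)$, where $c(\theta)$ is the cut distance. In particular $J\le1$, and $\Vol B(y,3)\le3^n\Vol B(y,1)$.

\smallskip
\noindent\emph{Sobolev functions.} The space $C_c^\infty(M)$ is dense in $W^{1,2}(M)$. The gradient of a Sobolev function vanishes almost everywhere on each level set, and $u\in W^{1,2}$ with $\Delta u\in L^2_{\mathrm{loc}}$ belongs to $W^{2,2}_{\mathrm{loc}}$ \cite[Lemma~7.7 and Theorem~8.8]{GT01}. Finally, $\Delta$ is essentially self-adjoint on $C_c^\infty(M)$ \cite{Str83}. That is, if $u,\Delta u\in L^2$, then there are $u^k\in C_c^\infty(M)$ with
\begin{equation}\label{eq:Core}
u^k\to u,\qquad\Delta u^k\to\Delta u,\qquad\text{and hence}\quad\nabla u^k\to\nabla u\qquad\text{in }L^2.
\end{equation}

\smallskip
Fix $p\in M$, and write $B=B(p,1)$ and $V=\Vol B$. For $y\in B$, define
\[
f_y=\tfrac12\max\{4-d(y,\cdot)^2,\,0\}.
\]
This is a $2$-Lipschitz function with compact support in $B(p,3)$, so
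\begin{equation}\label{eq:Support}
\Vol(\supp f_y)\le3^nV.
\end{equation}
If $x,y\in B$ and $y\notin\Cut(x)$, then $\nabla f_y(x)$ is the initial velocity of the minimizing geodesic $[0,1]\to M$ from $x$ to $y$.

\subsection{The mass of the Laplacian}

\begin{lemma}\label{lem:Mass}
Put $m=2n3^nV$. For all $y\in B$ and $\varphi\in W^{1,2}(M)\cap L^\infty(M)$,
\begin{equation}\label{eq:Mass}
\Bigl|\int_M\langle\nabla f_y,\nabla\varphi\rangle\Bigr|\le m\|\varphi\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be Lipschitz. Use polar coordinates at $y$, and put $\rho=\min\{2,c(\theta)\}$. On each ray, \eqref{eq:Bishop} gives
\[
-\int_0^\rho r^nJ\,\partial_r\psi\dd r
=-(r^nJ\psi)\big|_{r=\rho}+\int_0^\rho\partial_r(r^nJ)\,\psi\dd r
\le n\int_0^\rho\psi\,Jr^{n-1}\dd r.
\]
Integration in $\theta$ yields the Laplacian comparison
\[
\int_M\langle\nabla f_y,\nabla\psi\rangle\le n\int_{B(y,2)}\psi.
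\]
If $\varphi$ is Lipschitz, take $\psi=\|\varphi\|_\infty\pm\varphi$ and use \eqref{eq:Support} to obtain \eqref{eq:Mass}. For general $\varphi$, approximate it in $W^{1,2}$ by functions in $C_c^\infty(M)$ and truncate these at $\pm\|\varphi\|_\infty$. The truncations are Lipschitz and converge weakly to $\varphi$ in $W^{1,2}$, so \eqref{eq:Mass} passes to the limit.
\end{proof}

\subsection{The determinant lower bound}
For $y_0,\dots,y_n\in B$ and $0\le j\le n$, define almost everywhere on $M$
\[
D_j=\Bigl|\bigwedge_{i\ne j}\nabla f_{y_i}\Bigr|.
\]
This is the volume of the parallelepiped spanned by the $n$ gradients other than $\nabla f_{y_j}$.

\begin{proposition}\label{prop:Determinant}
For every $\delta>0$ there are $y_0,\dots,y_n\in B$ such that
\[
\Vol\bigl\{x\in B:\max_jD_j(x)\le\delta V\bigr\}\le(n+1)2^n\delta V.
\]
\end{proposition}

\begin{proof}
Fix $x\in B$. Almost everywhere on $B$, the map $y\mapsto\nabla f_y(x)$ is the inverse of $\exp_x$. Since $J\le1$, every Borel set $A\subset T_xM$ satisfies
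\begin{equation}\label{eq:Density}
\Vol\{y\in B:\nabla f_y(x)\in A\}\le|A|,
\end{equation}
where $|A|$ is Lebesgue measure. Write $v_i=\nabla f_{y_i}(x)$. Applying \eqref{eq:Density} to proper subspaces shows that $v_1,\dots,v_n$ form a basis for almost every $(y_1,\dots,y_n)\in B^n$.

Fix such an $n$-tuple, and suppose that $y_0$ satisfies
\begin{equation}\label{eq:Event}
\max_jD_j(x)=D_0(x)\le\delta V.
\end{equation}
By Cramer's rule, $v_0=\sum_{i=1}^na_iv_i$ with $|a_i|=D_i(x)/D_0(x)\le1$. Thus $v_0$ lies in a parallelepiped that depends only on $v_1,\dots,v_n$ and has measure $2^nD_0(x)\le2^n\delta V$. By \eqref{eq:Density}, the tuples $(y_0,\dots,y_n)\in B^{n+1}$ satisfying \eqref{eq:Event} have measure at most $2^n\delta V^{n+1}$. By symmetry in the indices, those with $\max_jD_j(x)\le\delta V$ have measure at most $(n+1)2^n\delta V^{n+1}$.

Now integrate over $x\in B$. The map $(x,y)\mapsto\nabla f_y(x)$ is smooth on $B\times B$ outside a closed null set, so Fubini's theorem applies. It shows that the asserted inequality holds on average over $B^{n+1}$, and hence for some tuple.
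\end{proof}

\section{The weighted curvature estimate}\label{sec:Curvature}

This section proves the upper bound that will be set against Proposition~\ref{prop:Determinant}.

\begin{theorem}\label{thm:Weighted}
For all $y_1,\dots,y_n\in B$ and $0<\eta<1$ there is a measurable set $Z\subset M$ with $\Vol Z\le\eta V$ and
\[
\int_{M\setminus Z}\Sc\,|\nabla f_{y_1}\wedge\dots\wedge\nabla f_{y_n}|\le C_n\eta^{-2}V.
\]
\end{theorem}

\subsection{Replacement by a function with bounded Laplacian}

\begin{lemma}\label{lem:Replacement}
Let $y\in B$ and $K>0$. There is $u\in W^{1,2}(M)$ with $\Delta u\in L^2(M)$ such that
\[
\Vol\{u\ne f_y\}\le\frac mK,\qquad
\int_M(\Delta u)^2\le K^2\Bigl(3^nV+\frac mK\Bigr).
\]
\end{lemma}

\begin{proof}
Write $f=f_y$, and let $u$ minimize
\[
I(u)=\int_M\Bigl(\tfrac12|\nabla u|^2+K|u-f|\Bigr)\in[0,\infty]
\]
over $W^{1,2}(M)$. To see that a minimizer exists, note that $I(f)<\infty$ and that truncation to the interval $[0,2]$ does not increase $I$. So there is a minimizing sequence that is bounded in $L^\infty$ and in $L^1$, and therefore in $W^{1,2}$. The functional $I$ is convex and lower semicontinuous, so a weak subsequential limit is a minimizer.

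\smallskip
\noindent\emph{Step 1: The set $\{u\ne f\}$.}
Put $w=u-f$ and $w_t=\max\{-t,\min\{w,t\}\}$ for $t>0$. Then $|w-w_t|=|w|-|w_t|$. Almost everywhere, the gradient of $u-w_t$ equals $\nabla f$ on $\{|w|<t\}$ and $\nabla u$ elsewhere. Hence $I(u)\le I(u-w_t)$ gives
\begin{align*}
K\int_M|w_t|
&\le\frac12\int_{\{|w|<t\}}\bigl(|\nabla f|^2-|\nabla u|^2\bigr)
\le\int_{\{|w|<t\}}\langle\nabla f,\nabla f-\nabla u\rangle\\
&=-\int_M\langle\nabla f,\nabla w_t\rangle\le mt,
\end{align*}
where the last step is Lemma~\ref{lem:Mass}. As $t\downarrow0$, the function $|w_t|/t$ increases to the indicator of $\{w\ne0\}$. Thus $K\Vol\{u\ne f\}\le m$.

\smallskip
\noindent\emph{Step 2: The Laplacian.}
For $\varphi\in C_c^\infty(M)$, let $t\downarrow0$ in $I(u)\le I(u\pm t\varphi)$. This gives
\[
\Bigl|\int_M\langle\nabla u,\nabla\varphi\rangle\Bigr|\le K\int_M|\varphi|,
\]
so $\Delta u$ is a function with $|\Delta u|\le K$. In particular $u\in W^{2,2}_{\mathrm{loc}}$. Applying the level-set property to $u$ and then to its first derivatives shows that $\Delta u=0$ almost everywhere on $\{u=0\}$. The remaining set $\{u\ne0\}$ lies in $\supp f\cup\{u\ne f\}$. By \eqref{eq:Support} and Step~1, its volume is at most $3^nV+m/K$.
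\end{proof}

\subsection{A Weitzenb\"ock inequality for determinants}
For a smooth compactly supported vector field $Y$, the integrated Bochner formula reads
\begin{equation}\label{eq:Bochner}
\int_M\Ric(Y,Y)=\int_M\bigl((\diver Y)^2-\tr(\nabla Y\circ\nabla Y)\bigr)\le(n+1)\int_M|\nabla Y|^2.
\end{equation}
Taking $Y=\nabla u$ in the equality and using $\Ric\ge0$, we get
\begin{equation}\label{eq:Hessian}
\int_M|\hes u|^2\le\int_M(\Delta u)^2\qquad\text{for }u\in C_c^\infty(M).
\end{equation}

\begin{lemma}\label{lem:Weitzenbock}
Let $u_1,\dots,u_n\in W^{1,2}(M)$ with $\Delta u_i\in L^2(M)$, and put
\[
X_i=\frac{\nabla u_i}{\sqrt{1+|\nabla u_i|^2}}.
\]
Then
\[
\int_M\Sc\,|X_1\wedge\dots\wedge X_n|\le n^3\sum_{i=1}^n\int_M(\Delta u_i)^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Core}, after passing to a subsequence along which the gradients converge almost everywhere, Fatou's lemma reduces the claim to the case $u_i\in C_c^\infty(M)$. We may also assume that $M$ has a volume form $\omega$, since passing to the orientation cover doubles both sides.

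The map $v\mapsto v/\sqrt{1+|v|^2}$ is $1$-Lipschitz and commutes with orthogonal transformations. Hence $|X_i|\le1$ and $|\nabla X_i|\le|\hes u_i|$. Define smooth compactly supported vector fields $N_i$ by
\[
\langle N_i,Y\rangle=\omega(X_1,\dots,X_{i-1},Y,X_{i+1},\dots,X_n).
\]
Because $\omega$ is parallel and $|X_j|\le1$, the product rule gives $|\nabla N_i|\le\sum_{j\ne i}|\nabla X_j|$. Therefore
\begin{equation}\label{eq:Cofactor}
\sum_i|\nabla N_i|^2\le(n-1)^2\sum_i|\hes u_i|^2.
\end{equation}
An endomorphism acts on top-degree forms, as a derivation, through its trace. For the Ricci endomorphism this says
\[
\Sc\cdot\omega(X_1,\dots,X_n)=\sum_i\omega(X_1,\dots,\Ric^\sharp X_i,\dots,X_n)=\sum_i\Ric(X_i,N_i).
\]
Since $\Ric\ge0$, it follows that
\[
\Sc\,|X_1\wedge\dots\wedge X_n|\le\frac12\sum_i\bigl(\Ric(X_i,X_i)+\Ric(N_i,N_i)\bigr).
\]
Integrate, apply \eqref{eq:Bochner} to each $X_i$ and each $N_i$, and then use \eqref{eq:Cofactor} and \eqref{eq:Hessian}. The resulting constant is $\frac12(n+1)\bigl(1+(n-1)^2\bigr)\le n^3$.
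\end{proof}

\subsection{Proof of the weighted estimate}

\begin{proof}[Proof of Theorem~\ref{thm:Weighted}]
Take $K=nm/(\eta V)=2n^23^n/\eta$, and let $u_i$ be the replacement of $f_{y_i}$ given by Lemma~\ref{lem:Replacement}. Then
\[
\int_M(\Delta u_i)^2\le C_n\eta^{-2}V,
\]
and the set $Z=\bigcup_i\{u_i\ne f_{y_i}\}$ has volume at most $nm/K=\eta V$. Almost everywhere outside $Z$ we have $\nabla u_i=\nabla f_{y_i}$, and so $|\nabla u_i|\le2$. At such points
\[
|\nabla f_{y_1}\wedge\dots\wedge\nabla f_{y_n}|\le5^{n/2}|X_1\wedge\dots\wedge X_n|.
\]
As $\Sc\ge0$ on all of $M$, Lemma~\ref{lem:Weitzenbock} gives the estimate.
\end{proof}

\section{Curvature integrals and volume growth}\label{sec:Volume}

\begin{proof}[Proof of Theorem~\ref{thm:Integral}]
Replacing $g$ by $R^{-2}g$ multiplies $\int_E\Sc\dd\Vol$ by $R^{2-n}$, so we may assume $R=1$. Set
\[
\eta=\frac{\varepsilon}{2(n+1)},\qquad\delta=2^{-n}\eta,
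\]
and choose $y_0,\dots,y_n$ by Proposition~\ref{prop:Determinant}. For each $j$, Theorem~\ref{thm:Weighted} applied to the points $y_i$, $i\ne j$, provides a set $Z_j$ with $\Vol Z_j\le\eta V$ and $\int_{M\setminus Z_j}\Sc\cdot D_j\le C_n\eta^{-2}V$. Let
\[
E=\bigl\{x\in B:\max_jD_j(x)>\delta V\bigr\}\setminus(Z_0\cup\dots\cup Z_n).
\]
Then $\Vol(B\setminus E)\le(n+1)(2^n\delta+\eta)V=\varepsilon V$, and
\[
\delta V\int_E\Sc\le\sum_{j=0}^n\int_{M\setminus Z_j}\Sc\cdot D_j\le C_n\eta^{-2}V.
\]
Dividing by $\delta V$ gives $\int_E\Sc\le C_n\varepsilon^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Apply Theorem~\ref{thm:Integral} with $\varepsilon=1/2$. Since $\Sc\ge1$,
\[
\Vol B(p,R)\le2\Vol E\le2\int_E\Sc\le C_nR^{n-2}.\qedhere
\]
\end{proof}

\end{document}
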